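\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Convergence of discrete uniformization on arbitrary triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the discrete uniformization of a geodesically triangulated closed
surface converges to the smooth one, in every genus and with no assumption on
the shape of the triangles. If $h$ is the mesh size and $\rho$ the separation of
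the vertices, the error is $O(h+h^2\log(1/\rho))$, and the second term cannot be
improved.
\end{abstract}

\maketitle

\section{Introduction}

A closed, connected, oriented, smooth Riemannian surface $(M,g)$ carries a metric
$g_0=e^{2\bar u}g$ of constant curvature $\kappa\in\{-1,0,1\}$. Discrete
differential geometry has an exact counterpart of this theorem, which is widely
used to compute conformal maps. One triangulates $M$ with vertex set $X$, keeps
only the edge lengths $l_{vw}$, and changes them by the rule
\begin{equation}\label{eq:scale}
  l_{vw}\mapsto e^{(u_v+u_w)/2}\,l_{vw},\qquad u\in\R^X ,
\end{equation}
see \cite{Luo,BPS}. If edges are flipped so as to keep the triangulation
Delaunay, there is an essentially unique $u$ that produces a surface of constant
curvature $\kappa$ without cone points \cite{GLSW,GGLSW,Fil,Riv,Spr}. This $u$ is
the \emph{discrete uniformization factor}. The basic question about it is whether
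it approximates $\bar u$ when the mesh size $h$ is small.

\medskip

We recall the known answers. Gu, Luo and Wu \cite{GLW} proved convergence for
uniformly acute triangulations of tori and discs. Approximations built from
lattices or from equilateral triangles are studied in \cite{Buc,LSW,LL}. For
closed surfaces, the strongest results that we know of are due to Wu and Zhu
\cite{WZ} in positive genus, and to Luo, Wu and Zhu \cite{LWZ} in genus zero. They
prove $|u-\bar u|\le C(\zeta)h$, assuming that for a fixed $\zeta>0$
\begin{itemize}
\item every angle of the triangulation is at least $\zeta$,
\item the two angles opposite to any edge have sum at most $\pi-\zeta$.
\end{itemize}
These assumptions make the linearized equation uniformly elliptic, and they
prevent all edge flips. They exclude strongly anisotropic meshes as well as
triangulations of random samples. To our knowledge, it has remained open whether
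convergence holds without them, that is, in the generality in which $u$ is
defined.

\medskip

In this paper we remove both assumptions. We allow arbitrarily thin triangles,
unbounded vertex degrees, triangulations that are not Delaunay, and any number of
flips. What remains is a very weak condition on the distance between vertices,
and we show that it is necessary.

\medskip

Our starting point is an idea that Gladbach and Olbermann \cite{GO} used to
approximate the Willmore energy. Along a straight segment, the circumcentres of
the Delaunay triangles that one crosses advance monotonically, so the weighted
sum of their distances telescopes to the length of the segment. In \cite{GO},
this is combined with the Cauchy--Schwarz inequality to bound a bending energy
from below. We find that the same telescoping sum is the first variation of
distance under \eqref{eq:scale}. It follows that distances are controlled by $u$
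alone, whatever flips occur (Lemma \ref{lem:tele}). This control takes the place
of shape regularity.

\medskip

By a \emph{geodesic triangulation} we mean a triangulation of $M$ by
nondegenerate triangles whose sides are minimizing geodesics of $g$. Let
$0<\rho\le h<1/2$. The triangulation is of \emph{type $(h,\rho)$} if its faces
have diameter at most $h$ and its vertices have mutual distances at least $\rho$.
We put
\[
  \e:=h+h^2\log(1/\rho).
\]
Uniformization factors are defined precisely in Definition \ref{def:unif}.

\begin{thm}\label{thm:main}
There are $c,C>0$, depending only on $M,g,g_0$, with the following properties
whenever $\e\le c$.
\begin{itemize}
\item[(i)] Conformal factors: Every geodesic triangulation of type $(h,\rho)$ has
a discrete uniformization factor $u$ with
\[
  \max_{v\in X}|u_v-\bar u(v)|\le C\e .
\]
\item[(ii)] Distances: For this $u$, the distance $d'$ of the uniformized surface
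satisfies
\[
  \left|\frac{d'(v,w)}{d_{g_0}(v,w)}-1\right|\le C\e
  \qquad\text{for all } v\ne w\in X .
\]
\item[(iii)] Sharpness: Let $g=g_0$ be the round metric on $S^2$, and let
$\log(1/\rho)\ge C/h$. Then there is a geodesic triangulation of type $(h,\rho)$
all of whose uniformization factors satisfy $\max_X|u-\bar u|\ge c\,\e$.
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(i)] The error is $O(h)$ as soon as $\rho\ge e^{-1/h}$, and it tends to
zero as soon as $h^2\log(1/\rho)\to0$. By part (iii), both thresholds have the
right order. We do not know whether the logarithmic term is needed for Delaunay
triangulations. It is not needed under the assumptions of \cite{WZ,LWZ}, so for
regular meshes with $\log(1/\rho)\gg1/h$ those results are not contained in ours.
\item[(ii)] On the way we prove convergence for flat cone metrics with prescribed
curvature, in every genus (Proposition \ref{prop:main}).
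\item[(iii)] Deforming the curvature and estimating the linearized equation is
also the strategy of \cite{GLW,WZ}. The comparison of fluxes in Lemma
\ref{lem:velocity} comes from finite volume theory \cite{EGH}, and the truncation
in Lemma \ref{lem:green} is Stampacchia's \cite{Sta}. An exponentially small lower
bound on the size of cells appears, for a linear problem, in \cite{BG}. The global
form of Lemma \ref{lem:tele} is related to the retraction onto convex sets in
Minkowski space \cite{Bon}, and we claim no priority for it.
\end{itemize}
\end{rem}

\subsection*{Plan of the paper}
Section \ref{sec:prel} contains the definitions and the results that we quote.
Two estimates for arbitrary Delaunay triangulations are proved in Section
\ref{sec:two}. We apply them to prescribed curvature in Section \ref{sec:presc},
and deduce parts (i) and (ii) of the theorem in Section \ref{sec:proof}. The
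example for part (iii) is constructed in Section \ref{sec:nec}.

\section{Definitions and preliminaries}\label{sec:prel}

\subsection{General notation}
The symbols $d$, $B(x,r)$, $\Delta$ and $dA$ refer to $g_0$, and $|\cdot|$
applied to a set is its area. Scaling $g$ shifts $u$ and $\bar u$ by the same
constant, so we assume that $g$ and $g_0$ have the same area. We write
$\chi=\chi(M)$. The constants $c,C$ may change from line to line. They never
depend on the triangulation, on $h$ or on $\rho$, and $\e$ is always assumed to
be small.

For a function $p$, let $\cG p$ be the solution with mean zero of
$-\Delta\cG p=p-|M|^{-1}\int p\,dA$. Then
$\|\cG p\|_{C^1}\le C\|\cG p\|_{W^{2,4}}\le C\|p\|_{L^4}$. For $\sigma\in\R^X$ we
set
\[
  \sigma^h:=\sum_{v\in X}\sigma_v\frac{\mathbf 1_{B(v,h)}}{|B(v,h)|},
  \qquad \|\sigma\|_h:=\big\||\sigma|^h\big\|_\infty .
\]
The measure $\sum_v|\sigma_v|\delta_v$ gives mass at most $C\|\sigma\|_hr^2$ to
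every ball of radius $r\ge h$.

\begin{lma}\label{lem:transport}
Let $\pi$ be a signed measure on $\{(x,y):d(x,y)\le\eta\}$, $\eta\le1$, such that
both marginals of $|\pi|$ have densities at most $A$. Then the marginals
$p_1,p_2$ of $\pi$ satisfy $\|\cG(p_1-p_2)\|_\infty\le CA\eta$.
\end{lma}

\begin{proof}
The kernel of $\cG$ satisfies $|\Gamma(z,x)|\le C(1+|\log d(z,x)|)$ and
$|\nabla_x\Gamma(z,x)|\le C/d(z,x)$. In
$\int(\Gamma(z,x)-\Gamma(z,y))\,d\pi$, the pairs with $d(z,x)\ge2\eta$ contribute
at most $CA\eta$, and the others at most $CA\eta^2(1+|\log\eta|)$.
\end{proof}

\subsection{Polyhedral surfaces: Definitions}
A \emph{polyhedral surface} is a flat metric on $M$ with cone points contained in
$X$, up to isotopy fixing $X$. It has a Delaunay triangulation with vertex set
$X$, in which the circumdisc of each triangle is an immersed flat disc with no
vertex in its interior \cite{BS}. Loops and multiple edges are allowed.

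Let $q(T)$ and $r(T)$ be the circumcentre and circumradius of a triangle $T$. If
the side $e$ of $T$ has length $l_e$ and opposite angle $\alpha$, then
$\eta_{e,T}=\frac12l_e\cot\alpha$ is the signed distance of $q(T)$ from $e$. The
Voronoi edge $e^*$ dual to $e=T\cap T'$ has length
$l_e^*=\eta_{e,T}+\eta_{e,T'}\ge0$. The Voronoi cell $V_v$ of a vertex has area
\begin{equation}\label{eq:cell}
  |V_v|=\frac14\sum_{e\ni v}l_el_e^* .
\end{equation}
We write $\nabla_ef=f_w-f_v$ for an oriented edge $e=vw$, and
\[
  (Lf)_v:=\sum_{e=vw}\frac{l_e^*}{l_e}(f_v-f_w).
\]
The curvature $K_v$ is $2\pi$ minus the cone angle at $v$.

From now on, $P$ is the polyhedral surface obtained from the given geodesic
triangulation $\cT$ by replacing each face with the Euclidean triangle of the same
side lengths. The surface $P(u)$ is obtained from a Delaunay triangulation of $P$
by applying \eqref{eq:scale} continuously, and flipping an edge whenever $l_e^*$
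is about to become negative. A flip does not change the surface at that moment.
We write $K(u)$ for the curvature of $P(u)$, $d_u$ for its distance, and
\[
  R(u):=\max_Tr(T)=\max_{y\in P(u)}d_u(y,X).
\]

\begin{thm}[\cite{GLSW}, see also \cite{Aki,Spr}]\label{thm:GLSW}
The surface $P(u)$ is well defined for all $u\in\R^X$. Finitely many
triangulations occur as Delaunay triangulations of these surfaces. On the closed
set of $u$ for which a given one is Delaunay, its edge lengths vary according to
\eqref{eq:scale}, and this set is described by linear inequalities in the
$e^{-u_v}$. The map $K$ is $C^1$, and its derivative at $u$ is the operator $L$
of $P(u)$. It induces a diffeomorphism from $\R^X$ modulo constants onto
$\{\sigma:\sigma_v<2\pi,\ \sum_v\sigma_v=2\pi\chi\}$.
\end{thm}

Since $\partial|T|/\partial\log l_e=l_e\eta_{e,T}$, we also have
\begin{equation}\label{eq:area}
  \partial|P(u)|/\partial u_v=2|V_v| .
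\end{equation}

\begin{defi}\label{def:unif}
For $k\in\R$ with $kR(u)^2<1$, let $P^k(u)$ arise from $P(u)$ by replacing each
Delaunay triangle with the triangle of constant curvature $k$ whose sides have
chord lengths $l_e$. (For $k=1$ and $k=-1$, a side of length $\ell$ has chord
length $2\sin(\ell/2)$ and $2\sinh(\ell/2)$, respectively. We put $P^0(u)=P(u)$.)
We call $u$ a \emph{discrete uniformization factor} if all cone angles of
$P^\kappa(u)$ equal $2\pi$.
\end{defi}

Such a factor is unique for $\kappa=-1$, unique up to a constant for $\kappa=0$,
and unique up to the action of M\"obius transformations on the vertices for
$\kappa=1$ \cite{GLSW,GGLSW,Riv,Spr}.

\subsection{Geodesic triangles: Preliminary observations}

\begin{lma}\label{lem:triangle}
Let $T$ be a nondegenerate geodesic triangle of small diameter at most $h$. There
is a $(1+Ch^2)$-bi-Lipschitz map from $T$ onto the Euclidean triangle with the
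same side lengths, which is isometric on each side. Corresponding angles differ by
at most $C|T|$. The constants do not depend on the shape of $T$.
\end{lma}

\begin{proof}
In polar coordinates at a vertex, the metric is $dr^2+J^2d\theta^2$, with
$J=r(1+O(r^2))$ and $J_r/J=1/r+O(r)$. Let $(r(s),\theta(s))$ be the opposite side,
parametrized by arclength. Put $b=r^2/2$ and $p^2=r^2(1-r'^2)=2b-b'^2>0$. From
$r''=(J_r/J)(1-r'^2)$ we get $b''=1+O(p^2)$. Hence
$(p^2)'=2b'(1-b'')=O(hp^2)$, so $p$ is constant up to a factor $1+O(h^2)$.

Denote the Euclidean quantities by bars. Then $\bar b''=1$, and $\bar b=b$ at both
endpoints. It follows that $|b'-\bar b'|\le Chp^2$ and $|b-\bar b|\le Ch^2p^2$.
Since $p\le r$, this gives
\[
  \bar p=p(1+O(h^2)),\qquad |r-\bar r|\le Ch^2p^2/r,\qquad
  |r'-\bar r'|\le Ch^2p/r .
\]
Map $(\lambda r(s),\theta(s))$ to $(\lambda\bar r(s),\bar\theta(s))$ for
$0\le\lambda\le1$. In the variables $(\lambda,s)$, the two metrics have the
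orthonormal coframes
\[
 \Big(r\,d\lambda+\lambda r'ds,\ \lambda\frac pr(1+O(h^2))\,ds\Big)
 \quad\text{and}\quad
 \Big(\bar r\,d\lambda+\lambda\bar r'ds,\ \lambda\frac{\bar p}{\bar r}\,ds\Big).
\]
They differ by a matrix $I+O(h^2)$, which proves the first claim.

Let $k_0>0$ bound the absolute value of the curvature. By the comparison theorems
of Alexandrov and Toponogov, an angle of $T$ and its Euclidean counterpart both
lie between the corresponding angles of the model triangles $T^\pm$ of curvature
$\pm k_0$. The three differences of model angles are nonnegative and add up to
$k_0(|T^+|+|T^-|)$. By the first claim this is at most $C|T|$.
\end{proof}

For $\sigma\in\R^X$ with $\sum_v\sigma_v=2\pi\chi$, let
$\psi[\sigma]=\cG\sigma^h+\text{const}$, where the constant is fixed by
$\int e^{2\psi[\sigma]}dA=|M|$. The metric $e^{2\psi[\sigma]}g_0$ has curvature
measure $\sigma^hdA$.

\begin{lma}\label{lem:start}
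There is a $(1+Ch^2)$-bi-Lipschitz map $(M,g)\to P$ fixing $X$. Moreover
\[
  R(0)\le Ch,\qquad \|K(0)\|_h\le C,\qquad \|\psi[K(0)]+\bar u\|_\infty\le Ch .
\]
\end{lma}

\begin{proof}
Glue the maps of Lemma \ref{lem:triangle}. This gives the map and the bound on
$R(0)$. We have $K(0)=\sum_{T\in\cT}k_T$, where $k_T$ consists of the three angle
differences of $T$. It has total variation at most $C|T|$ and, by Gauss--Bonnet,
total mass $\int_TK_g\,dA_g$. Thus $\|K(0)\|_h\le C$. Apply Lemma
\ref{lem:transport} to $\sum_T|T|^{-1}dA|_T\otimes k_T^h\,dA$. The first marginal
is $(K_ge^{-2\bar u}+O(h))\,dA$, and
$K_ge^{-2\bar u}=\kappa+\Delta\bar u$. So $\psi[K(0)]+\bar u$ is constant up to
$O(h)$. The normalization of the areas shows that this constant is $O(h)$.
\end{proof}

\subsection{Conformal coordinates}\label{sec:conf}
Fix a geodesic triangulation $\mathcal C$ of $(M,g_0)$ with vertices in $X$, edge
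lengths between $h$ and $Nh$, and angles at least $1/N$, where $N$ is a constant.
To obtain it, subdivide a fixed triangulation regularly until its edges are a
large multiple of $h$, and move each vertex to a nearest point of $X$. Among the
vertices of $\mathcal C$, choose a set $Z$ of three points at mutual distance at
least $1$ if $\kappa=1$, of one point if $\kappa=0$, and of no points if
$\kappa=-1$. We use the following classical facts \cite{AB,Ahl,EE}.

\begin{thm}\label{thm:teich}
There is a smooth finite-dimensional family of metrics $\gamma_t$, $|t|\le t_0$,
with $\gamma_0=g_0$, which parametrizes a neighbourhood of the class of $g_0$ in
Teichm\"uller space.
\begin{itemize}
\item[(i)] A conformal structure on $M$ whose class lies in this neighbourhood has
a unique conformal map $\Psi$ onto some $(M,\gamma_t)$ that is homotopic to the
identity and fixes $Z$. The parameter $t$ and the points $\Psi(v)$, $v\in X$,
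depend continuously on the marked surface.
\item[(ii)] Let $\Xi:(M,g_0)\to(M,\gamma_t)$ be $(1+\eta)$-quasiconformal,
homotopic to the identity and fixing $Z$, with $\eta$ small. Then
$|t|+\sup_xd(\Xi(x),x)\le C\eta$. Both $\Xi$ and $\Xi^{-1}$ are H\"older
continuous with exponent $1/(1+\eta)$ and constant $C$.
\end{itemize}
\end{thm}

\section{Two estimates for Delaunay triangulations}\label{sec:two}

\begin{lma}\label{lem:tele}
Let $u\in\R^X$ and $B=\max|u|$. Then $R(u)\le e^BR(0)$. For $v\ne w\in X$, the
number $\log(d_u(v,w)/d_0(v,w))$ lies between the minimum and the maximum of $u$
over the vertices $v'$ with
\[
  d_0(v,v')\le e^{2B}\big(d_0(v,w)+2R(0)\big).
\]
\end{lma}

\begin{proof}
Consider $P(\tau u)$ for $0\le\tau\le1$. By Theorem \ref{thm:GLSW}, the interval
$[0,1]$ splits into finitely many intervals, on each of which a single
triangulation is Delaunay. The functions $R(\tau u)$ and $d_{\tau u}(v,w)$ are
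Lipschitz. We estimate their derivatives, where they exist, in the interior of
such an interval. Extend $u$ affinely to each triangle.

Differentiating $r(T)=l_1l_2l_3/(4|T|)$ gives
$\frac{d}{d\tau}\log r(T)=\sum_ib_iu_i$, where the $b_i$ are the barycentric
coordinates of $q(T)$. Some triangle of maximal circumradius contains its
circumcentre. Indeed, if a maximal triangle is obtuse, then its neighbour across
the longest side has the same circumcircle, because $l_e^*\ge0$. If the neighbour
is obtuse too, its longest side is longer, so this process stops. Hence
$\frac d{d\tau}\log R\le B$.

A shortest path from $v$ to $w$ consists of straight segments between vertices.
They persist for nearby $\tau$, so the derivative of the distance is the sum of
the derivatives of their lengths. Let $[y_0,y_n]$ be such a segment, with length
$\ell$ and unit direction $\xi$. If it is an edge, then
$\dot\ell=\frac12(u(y_0)+u(y_n))\ell$. Otherwise, unfold the triangles
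$T_1,\dots,T_n$ that it crosses. Let $y_i$ be the point where it passes from $T_i$
to $T_{i+1}$, and $q_i=q(T_i)$. On $T_i$ define the vector field
\[
  W_i(y):=u(y)\,(y-q_i).
\]
Since $q_i$ is equidistant from any two vertices $a,b$ of $T_i$,
\[
  (W_i(a)-W_i(b))\cdot(a-b)=\tfrac12(u(a)+u(b))\,|a-b|^2 .
\]
So $W_i$ changes the side lengths at the rate prescribed by \eqref{eq:scale}. The
vertices of $T_i$ therefore move with velocity $W_i+\varrho_i$, where $\varrho_i$
is an infinitesimal rigid motion. On the common side of $T_i$ and $T_{i+1}$, the
difference $W_i-W_{i+1}=u\,(q_{i+1}-q_i)$ is affine. Thus the fields
$W_i+\varrho_i$ and $W_{i+1}+\varrho_{i+1}$, which agree at the ends of this side,
agree along it. As $\varrho_i\cdot\xi$ is constant on the segment, we obtain
$\dot\ell=\sum_i(W_i(y_i)-W_i(y_{i-1}))\cdot\xi$, that is,
\begin{equation}\label{eq:tele}
  \dot\ell=u(y_0)\,(q_1-y_0)\cdot\xi
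  +\sum_{i=1}^{n-1}u(y_i)\,(q_{i+1}-q_i)\cdot\xi
  +u(y_n)\,(y_n-q_n)\cdot\xi .
\end{equation}
The first and last coefficients are positive, because the segment enters the first
circumdisc at $y_0$ and leaves the last one at $y_n$. The others are nonnegative
by the Delaunay property, and the sum of all of them telescopes to $\ell$.

Hence $\frac d{d\tau}\log d_{\tau u}(v,w)$ is a convex combination of values of
$u$ at vertices within $d_{\tau u}$-distance $d_{\tau u}(v,w)+2R(\tau u)$ of $v$.
In particular $e^{-B}d_0\le d_{\tau u}\le e^Bd_0$ on $X$. These vertices therefore
satisfy the stated bound, and integration in $\tau$ completes the proof.
\end{proof}

For $S\subset X$, let $V_S=\bigcup_{v\in S}V_v$, and let $\Per(S)$ be the sum of
$l_e^*$ over the edges that leave $S$.

\begin{lma}\label{lem:green}
Consider a polyhedral surface of area at most $C_0$, such that
$|V_v|\ge\rho^2/C_0$ for all $v$ and
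$C_0\Per(S)\ge\min(|V_S|,|V_{X\setminus S}|)^{1/2}$ for all $S$. Let
$a\ne b\in X$, $LG=\delta_a-\delta_b$, and $S_\tau=\{G>\tau\}$. Then
$V_{S_\tau}$ and $V_{X\setminus S_\tau}$ are connected for almost every
$\tau\in(\min G,\max G)$, and $\osc G\le C\log(1/\rho)$. For every
$m:X\to[0,\infty)$, with $m_e$ the smaller of its values at the ends of $e$,
\begin{equation}\label{eq:TV}
  \sum_el_e^*\,m_e\,|\nabla_eG|\le C\Big(\sum_v|V_v|\,m_v^4\Big)^{1/4}.
\end{equation}
Here $C$ depends only on $C_0$.
\end{lma}

\begin{proof}
Call two vertices neighbours if they are joined by an edge with $l_e^*>0$. The sum
of $LG$ over a component of $S_\tau$ is positive, so every component contains $a$.
Likewise, every component of $\{G<\tau\}$ contains $b$.

Add a constant to $G$ so that $\{G>0\}$ and $\{G<0\}$ each carry at most half of
the area. Let $\tau\ge0$, $\lambda>0$, and $G'=\min(\max(G,\tau),\tau+\lambda)$.
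Then
\[
  \sum_e\frac{l_e^*}{l_e}|\nabla_eG'|^2
  \le\sum_e\frac{l_e^*}{l_e}\nabla_eG\,\nabla_eG'=G'_a-G'_b\le\lambda .
\]
Every edge with $\nabla_eG'\ne0$ has an end in $S_\tau$. By the Cauchy--Schwarz
inequality and \eqref{eq:cell},
\begin{equation}\label{eq:CS}
  \sum_el_e^*m_e|\nabla_eG'|
  \le2\sqrt\lambda\,\Big(\sum_{v\in S_\tau}|V_v|\,m_v^2\Big)^{1/2}.
\end{equation}
For $m=1$, the left-hand side equals
$\int_\tau^{\tau+\lambda}\Per(S_r)\,dr\ge\lambda|V_{S_{\tau+\lambda}}|^{1/2}/C_0$.
With $\lambda=8C_0^2$ we get $|V_{S_{\tau+\lambda}}|\le\frac12|V_{S_\tau}|$. So
$|V_{S_\tau}|\le Ce^{-c\tau}$, and $\max G\le C\log(1/\rho)$. For general $m$, the
right-hand side of \eqref{eq:CS} is at most
$C|V_{S_\tau}|^{1/4}(\sum_v|V_v|m_v^4)^{1/4}$. Sum this over
$\tau=0,\lambda,2\lambda,\dots$, and treat $-G$ in the same way.
\end{proof}

\section{Surfaces with prescribed curvature}\label{sec:presc}

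Let $\sigma\in\R^X$ satisfy $\sum_v\sigma_v=2\pi\chi$ and $\|\sigma\|_h\le A$.
Then $|\sigma_v|\le CAh^2$. By Theorem \ref{thm:GLSW}, for small $h$ there is a
unique $u[\sigma]$ with $K(u[\sigma])=\sigma$ and $|P(u[\sigma])|=|P|$. In this
section, constants may depend on $A$.

\begin{prop}\label{prop:main}
If $\e$ is small enough in terms of $A$, then
\[
  \max_X\big|u[\sigma]-\bar u-\psi[\sigma]\big|\le C\e .
\]
Moreover, there is a $(1+C\e)$-bi-Lipschitz homeomorphism
$\Phi:P(u[\sigma])\to(M,e^{2\psi[\sigma]}g_0)$ such that, for all $v,w\in X$,
\[
  d(\Phi(v),v)\le C\e,\qquad d(\Phi(v),\Phi(w))=(1+O(\e))\,d(v,w).
\]
\end{prop}

We prove this by a continuity argument. For $0\le s\le1$ put
\[
  \sigma_s=(1-s)K(0)+s\sigma,\qquad u_s=u[\sigma_s],\qquad
  \psi_s=\psi[\sigma_s],\qquad P_s=P(u_s).
\]
The path $u_s$ is $C^1$, with $u_0=0$. By Lemma \ref{lem:start}, $\psi_s$ and
$\dot\psi_s$ are bounded in $W^{2,4}$. Let $\Psi:P_s\to(M,\gamma_t)$ be the
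conformal map of Theorem \ref{thm:teich}(i), as long as it exists, and set
\[
  x_v=\Psi(v),\qquad \delta=|t|+\max_vd(x_v,v),\qquad
  E=\e+\max_X|u_s-\psi_s+\psi_0| .
\]
These quantities are continuous in $s$. We work under the hypothesis
\begin{equation}\tag{H}\label{eq:H}
  E\le E_0,\qquad\delta\le E_0,\qquad
  \Lambda^{-1}\le\frac{d(x_v,x_w)}{d(v,w)}\le\Lambda\quad(v\ne w).
\end{equation}
At $s=0$, Lemma \ref{lem:start} and Theorem \ref{thm:teich}(ii) give
$\delta\le Ch^2$. They also show that the ratio in \eqref{eq:H} and its inverse
are at most $C\rho^{-Ch^2}\le Ce^{C\e}$. We may therefore fix a constant
$\Lambda\ge2$ for which \eqref{eq:H} holds strictly at $s=0$. The constant $E_0$
is chosen small enough for the next three lemmas, and the constants in these
lemmas do not depend on it.

Under \eqref{eq:H}, $u_s$ is bounded, so $R(u_s)\le Ch$ by Lemma \ref{lem:tele}.
The points $x_v$ are $c\rho$-separated. For $\omega\in\R^X$, let $\hat\omega^h$ be
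defined like $\omega^h$, but with the balls $B(x_v,h)$. By \eqref{eq:H},
\begin{equation}\label{eq:mass}
  \sum_{x_v\in B(x,r)}|\omega_v|\le C\|\omega\|_h\,r^2\quad(r\ge h),
  \qquad \|\hat\omega^h\|_\infty\le C\|\omega\|_h .
\end{equation}

\subsection{Straightening the cone points}

\begin{lma}\label{lem:straight}
Assume \eqref{eq:H}. There are a function $\tilde\phi$ with
$\|\tilde\phi\|_{C^1}\le C$ and $\|\tilde\phi-\psi_s\|_\infty\le C(\e+\delta)$,
and an orientation-preserving $(1+C\e)$-bi-Lipschitz map
$\Phi:P_s\to(M,e^{2\tilde\phi}\gamma_t)$ with $\Phi(v)=x_v$. The map is smooth off
$X$. Along every vertex-free segment of length at most $R(u_s)$, the differential
$D\Phi$ varies by at most $C\e$, when expressed in flat coordinates on $P_s$ and a
smooth chart on $M$.
\end{lma}

\begin{proof}
We write $\sigma$ for $\sigma_s$. The map $\Psi$ carries the metric of $P_s$ to
$e^{2\phi}\gamma_t$, where
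\[
  -\Delta_{\gamma_t}\phi\,dA_{\gamma_t}
  =\sum_v\sigma_v\delta_{x_v}-K_{\gamma_t}dA_{\gamma_t}.
\]
With $\Gamma_t$ the Green kernel of $\gamma_t$, define $\tilde\phi$ by
\begin{equation}\label{eq:phi}
  \phi-\tilde\phi=\sum_v\sigma_v\Big(\Gamma_t(\cdot,x_v)
  -\frac1{|B(x_v,h)|}\int_{B(x_v,h)}\Gamma_t(\cdot,y)\,dA(y)\Big).
\end{equation}
It solves the same equation with $\hat\sigma^hdA$ in place of the point masses.
So $\tilde\phi$ is bounded in $W^{2,4}$ modulo constants.

Let $D_v$ be the disjoint $\gamma_t$-discs of radius $r_0=c\rho$ around the points
$x_v$. At a point $x$, the terms of \eqref{eq:phi} with $d(x,x_v)\ge2h$ are
bounded by $Ch|\sigma_v|/d(x,x_v)$. By \eqref{eq:mass} their sum is $O(h)$. The
remaining terms have total weight $O(h^2)$, and each bracket is
$O(\log(1/\rho))$ unless $x\in D_v$. Thus $\phi-\tilde\phi=O(\e)$ outside the
discs. In normal coordinates $z$ on $D_v$,
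\[
  \phi-\tilde\phi=-\beta\log(|z|/r_0)+O(\e),\qquad\beta=\sigma_v/2\pi=O(h^2).
\]
Fix a smooth function $\vartheta$ with $\vartheta(\tau)=\tau$ for $\tau\le-1$ and
$\vartheta(\tau)=0$ for $\tau\ge0$. Let $S$ be the identity outside the discs, and
on $D_v$ let
\[
  S(z)=\lambda z,\qquad
  \log\lambda=\frac{\beta}{1-\beta}\,\vartheta\big(\log(|z|/r_0)\big).
\]
Then $DS=\lambda(I+O(h^2))$. With $\tau=\log(|z|/r_0)\le0$, we have
\[
  -\beta\log(|S(z)|/r_0)+\log\lambda=\beta(\vartheta(\tau)-\tau)=O(h^2).
\]
So $S$ pulls $e^{2\phi}\gamma_t$ back to $e^{2\tilde\phi}\gamma_t$, up to a
relative error $O(\e)$. The map $\Phi=S^{-1}\circ\Psi$ has the required
bi-Lipschitz bound.

In particular $\int e^{2\tilde\phi}dA_{\gamma_t}=|M|+O(\e)$, which bounds the
additive constant in $\tilde\phi$. Moreover,
$-\Delta(\tilde\phi-\psi_s)=\hat\sigma^h-\sigma^h+O(|t|)$ in $L^4$. Lemma
\ref{lem:transport} and the comparison of areas give
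$\tilde\phi-\psi_s=O(\e+\delta)$.

Finally, consider a segment as in the statement. Its image under $\Psi$ has
diameter at most $Ch$. Use an isothermal chart $z$ of $\gamma_t$ around it. There
$D\Psi$ is a positive multiple of a rotation $Q$, and $D\Phi=b\,(Q+O(\e))$ with a
factor $b\le C$ that varies by $O(h)$. It remains to bound the variation of $Q$,
which is the turning of the image curve. This curve is a geodesic of a metric
$e^{2\varphi}|dz|^2$, so it turns at the rate $\pm\partial_n\varphi$. By
\eqref{eq:mass},
\[
  \varphi=-\sum_{v\text{ near}}\frac{\sigma_v}{2\pi}\log|z-z(x_v)|+\varphi_1,
  \qquad|\nabla\varphi_1|\le C,\qquad\sum_{v\text{ near}}|\sigma_v|\le Ch^2,
\]
where the sums run over the $x_v$ within $Ch$ of the curve. As long as the curve
has turned by less than $\pi/4$, it is a Lipschitz graph of length at most $Ch$.
The integral of $\partial_n\log|z-z(x_v)|$ along it is, up to sign, the increment
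of $\arg(z-z(x_v))$, and so is at most $2\pi$ in absolute value. The curve has
then turned by at most $C(h+h^2)$. By continuity, this holds along the whole
curve.
\end{proof}

\subsection{Positions of the vertices}

\begin{lma}\label{lem:pos}
Assume \eqref{eq:H}. Then $\delta\le CE$, and
$d(x_v,x_w)=(1+O(E))\,d(v,w)$ for all $v,w\in X$. Consequently, $\Phi$ is
$(1+CE)$-bi-Lipschitz onto $(M,e^{2\psi_s}g_0)$.
\end{lma}

\begin{proof}
Let $d(v,w)\le2Nh$. By Lemma \ref{lem:start} and the definition of $E$, we have
$d_0(v,w)=e^{-\bar u(v)}d(v,w)(1+O(h))$, and $u_s=\psi_s(v)+\bar u(v)+O(E)$ at all
vertices within $Ch$ of $v$. Lemmas \ref{lem:tele} and \ref{lem:straight} give,
respectively,
\[
  d_{u_s}(v,w)=e^{\psi_s(v)}d(v,w)(1+O(E)),\qquad
  d_{u_s}(v,w)=e^{\tilde\phi(x_v)}d_{\gamma_t}(x_v,x_w)(1+O(\e)).
\]
Therefore
\begin{equation}\label{eq:similar}
  d_{\gamma_t}(x_v,x_w)=\lambda_v\,d(v,w)\,(1+O(E)),\qquad
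  \lambda_v:=e^{\psi_s(v)-\tilde\phi(x_v)},
\end{equation}
and $\lambda_w=\lambda_v(1+O(h))$.

Define $\Xi:(M,g_0)\to(M,\gamma_t)$ by mapping each triangle $abc$ of the coarse
triangulation $\mathcal C$ onto the geodesic triangle $x_ax_bx_c$. For this we use
Lemma \ref{lem:triangle} on both sides, and the affine map between the two
Euclidean triangles. The pieces agree on common edges. The angles of $\mathcal C$
are bounded below, so by \eqref{eq:similar} each piece has dilatation $1+O(E)$.
Applying \eqref{eq:similar} to the four vertices of two adjacent triangles shows
that their images lie on opposite sides of the common edge. Hence $\Xi$ is a
branched covering. It is uniformly close to the identity by \eqref{eq:H}, so it is
homotopic to the identity and has degree one. Thus $\Xi$ is a
$(1+CE)$-quasiconformal homeomorphism, and it fixes $Z$.

Theorem \ref{thm:teich}(ii) gives $|t|+\sup_xd(\Xi(x),x)\le CE$. Every vertex is
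within $Nh$ of a vertex of $\mathcal C$, so $\delta\le CE$. By Lemma
\ref{lem:straight}, $\tilde\phi=\psi_s+O(E)$ and $\lambda_v=1+O(E)$. This proves
the claim about $\Phi$, and the claim about distances when $d(v,w)\le2Nh$. It also
shows that $\Xi$ is $(1+CE)$-bi-Lipschitz for $g_0$.

Let $v\in X$ lie in the triangle $abc$ of $\mathcal C$. The distances from $x_v$
and from $\Xi(v)$ to each of $x_a,x_b,x_c$ agree up to $O(Eh)$. These three points
form a triangle of size comparable to $h$ with angles bounded below, so
$d(x_v,\Xi(v))\le CEh$. The claim about distances follows for $d(v,w)\ge h$.
\end{proof}

\subsection{The linearized equation}

\begin{lma}\label{lem:velocity}
Assume \eqref{eq:H}. Then $\max_X|\dot u_s-\dot\psi_s|\le CE$.
\end{lma}

\begin{proof}
Put $f=\dot u_s$ and $\omega=\sigma-K(0)$. Then $Lf=\omega$ on $P_s$, and
$-\Delta\dot\psi_s=\omega^h$. Let $F=\cG\hat\omega^h$ and $F_v=F(x_v)$. We have
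$\|F\|_{W^{2,4}}\le C$. By Lemmas \ref{lem:transport} and \ref{lem:pos},
\begin{equation}\label{eq:Fpsi}
  \osc_X\big(F_v-\dot\psi_s(v)\big)\le CE .
\end{equation}
Set
\[
  m_v=1+\Big(h^{-2}\int_{B(x_v,Ch)}|\nabla^2F|^4\,dA\Big)^{1/4}.
\]
By Morrey's inequality, $\nabla F$ varies by at most $Chm_v$ on $B(x_v,Ch)$. By
Fubini's theorem and $R(u_s)\le Ch$, we have $\sum_v|V_v|m_v^4\le C$.

\emph{Comparison of fluxes.} For an edge $e=vw$, let $J_e$ be the $g_0$-flux of
$\nabla F$ through $\Phi(e^*)$, in the direction from $v$ to $w$. By Lemma
\ref{lem:pos}, $J_e$ differs by at most $CEl_e^*$ from the flux of
$\nabla(F\circ\Phi)$ through $e^*$. Every $y\in e^*$ is the centre of an immersed
flat disc, of radius at most $R(u_s)$ and with no vertex in its interior, of which
$e$ is a chord. In this disc the normal of $e^*$ is parallel to $e$. Joining $y$
to the points of $e$ by segments, we see from Lemma \ref{lem:straight} that
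$\nabla(F\circ\Phi)$ at $y$ differs from its values along $e$ by at most
$C(\e+hm_e)$. Hence
\begin{equation}\label{eq:flux}
  \Big|J_e-\frac{l_e^*}{l_e}\nabla_eF\Big|\le C\,l_e^*\,(E+hm_e).
\end{equation}

\emph{Testing with the Green function.} The bi-Lipschitz map $\Phi$ shows that
$P_s$ satisfies the assumptions of Lemma \ref{lem:green}. Let $a,b$ and $G$ be as
there. Define
\[
  \nu_v=\omega_v-\int_{\Phi(V_v)}\hat\omega^h\,dA ,\qquad\text{so that}\qquad
  \nu_v=\omega_v+\sum_{e=vw}J_e\quad\text{and}\quad\sum_v\nu_v=0 .
\]
Summation by parts gives
\begin{equation}\label{eq:rep}
  (f-F)_a-(f-F)_b=\sum_vG_v\nu_v
  +\sum_e\Big(J_e-\frac{l_e^*}{l_e}\nabla_eF\Big)\nabla_eG .
\end{equation}
By \eqref{eq:flux} and \eqref{eq:TV}, the last sum is $O(E)$.

The first sum equals $\int_{\min G}^{\max G}\nu(S_\tau)\,d\tau$. Let
$U=\Phi(V_{S_\tau})$ and $U'=\Phi(V_{X\setminus S_\tau})$, which are connected for
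almost every $\tau$. Only vertices for which $B(x_v,h)$ meets both $U$ and $U'$
contribute to $\nu(S_\tau)$, and each contributes at most $|\omega_v|$. If $U$ or
$U'$ has diameter at most $10h$, then \eqref{eq:mass} gives
$|\nu(S_\tau)|\le Ch^2$.

Otherwise, let $B(x,2h)$ meet both sets. By connectedness, every circle around $x$
of radius between $2h$ and $3h$ meets both, and hence meets their common boundary.
So this boundary has length at least $h$ in $B(x,3h)$. Let $x$ range over an
$h$-net. At most $C\Per(S_\tau)/h$ of the balls $B(x,2h)$ meet both sets, and each
carries mass at most $Ch^2$. In both cases,
\[
  |\nu(S_\tau)|\le C\big(h\Per(S_\tau)+h^2\big).
\]
Since $\int\Per(S_\tau)\,d\tau=\sum_el_e^*|\nabla_eG|$, Lemma \ref{lem:green}
yields
\[
  \Big|\sum_vG_v\nu_v\Big|\le C\big(h+h^2\log(1/\rho)\big)=C\e .
\]
From \eqref{eq:rep} and \eqref{eq:Fpsi} we conclude that
$\osc_X(f-\dot\psi_s)\le CE$.

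\emph{The constant.} The area of $P_s$ does not change, so $\sum_v|V_v|f_v=0$ by
\eqref{eq:area}. Likewise $\int\dot\psi_se^{2\psi_s}dA=0$, and Lemma \ref{lem:pos}
turns this into $\sum_v|V_v|\dot\psi_s(v)=O(E)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Suppose that \eqref{eq:H} holds on $[0,s]$. By Lemma \ref{lem:velocity},
$E(s)\le\e+C\int_0^sE$, so $E\le C\e$ by Gronwall's inequality. By Lemma
\ref{lem:pos}, $\delta\le C\e$ and the ratio in \eqref{eq:H} is $1+O(\e)$. For
small $\e$, all inequalities in \eqref{eq:H} are therefore strict, and
\eqref{eq:H} holds on $[0,1]$. The proposition follows from the case $s=1$ and the
estimate $\psi_0=-\bar u+O(h)$.
\end{proof}

\section{Proof of the error estimates}\label{sec:proof}

For $\kappa=0$, parts (i) and (ii) of Theorem \ref{thm:main} are the case
$\sigma=0$ of Proposition \ref{prop:main}. Let $\kappa=\pm1$. The curvature that
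we have to prescribe now depends on the solution, and we find it by a degree
argument.

\begin{lma}\label{lem:k}
Let $R(u)\le Ch$ and $|k|\le2$. Then $P^k(u)$ is $(1+Ch^2)$-bi-Lipschitz to
$P(u)$ by a map fixing $X$. Its cone angles $\Theta_v(k)$ satisfy
$\partial_k\Theta_v(k)=|V_v|(1+O(h^2))$.
\end{lma}

\begin{proof}
The map is the central projection from the chord triangles to the sphere or
hyperboloid. For the second claim, join the circumcentre of each curved triangle
$T$ to its vertices. Let $\beta_{e,T}$ be the signed base angle of the resulting
isosceles triangle over $e$. Then $\Theta_v=\sum_{e\ni v}(\beta_{e,T}+\beta_{e,T'})$.
The apex angle is $2\alpha$, where $\alpha$ is the Euclidean angle opposite to
$e$. Napier's rule gives $\tan\beta_{e,T}=\cot\alpha/\sqrt{1-kr(T)^2}$. With
$\eta=\eta_{e,T}$ and $r(T)^2=l_e^2/4+\eta^2$, we obtain
\[
  \partial_k\beta_{e,T}
  =\frac{l_e\,\eta}{4(1-kl_e^2/4)\sqrt{1-kl_e^2/4-k\eta^2}} .
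\]
This is an odd function of $\eta$ with derivative $\frac14l_e(1+O(h^2))$. By the
mean value theorem, the two sides of $e$ together contribute
$\frac14l_el_e^*(1+O(h^2))$. Now use \eqref{eq:cell}.
\end{proof}

Let $\sigma$ be as in Section \ref{sec:presc}, with $\|\psi[\sigma]\|_\infty\le1$,
and let $u=u[\sigma]$. We have $2\pi\chi=\kappa|M|$ and $|P(u)|=|M|+O(h^2)$. By
Lemma \ref{lem:k}, there is a unique $k=\kappa+O(h^2)$ for which
\[
  \cA(\sigma)_v:=\Theta_v(k)-\Theta_v(0)=\kappa|V_v|(1+O(h^2))
\]
has sum $2\pi\chi$. The map $\cA$ is continuous, and the angle defects of $P^k(u)$
are $\sigma-\cA(\sigma)$. We claim that, for $\e$ small in terms of $A$,
\begin{equation}\label{eq:A}
  \|\cA(\sigma)\|_h\le A_0,\qquad
  \big\|\cG\cA(\sigma)^h-\kappa\,\cG e^{2\psi[\sigma]}\big\|_\infty\le C\e ,
\end{equation}
where $A_0$ does not depend on $A$. Indeed, Proposition \ref{prop:main} gives
$\max|u|\le\|\bar u\|_\infty+2$. So $R(u)\le C_1h$ by Lemma \ref{lem:tele}, with
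$C_1$ independent of $A$. By the same proposition, $\Phi$ maps the cells of all
vertices in a ball of radius $h$ into a ball of radius $C_2h$, with $C_2$
independent of $A$. This proves the first bound. For the second, note that
$\cA(\sigma)_v=\kappa(1+O(\e))\int_{\Phi(V_v)}e^{2\psi[\sigma]}dA$, and apply Lemma
\ref{lem:transport}, coupling $\Phi(V_v)$ with $B(v,h)$.

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
Let $U_v$ be the Voronoi cell of $v$ in $(M,g_0)$, and $\sigma^*_v=\kappa|U_v|$.
After enlarging $A_0$, we have $\|\sigma^*\|_h\le A_0$ and
$\|\cG(\sigma^*)^h\|_\infty\le Ch$. We now fix $A=2A_0$.

If $\kappa=1$, identify $(M,g_0)$ with $S^2\subset\R^3$ and let $\mathcal Y$ be
the space of linear functions on it. If $\kappa=-1$, let $\mathcal Y=\{0\}$. For
$Y\in\mathcal Y$ put $(\Pi Y)_v=\int_{U_v}Y\,dA$. Then
\[
  \|\Pi Y\|_h\le C\|Y\|_\infty,\qquad
  \cG(\Pi Y)^h=\tfrac12Y+O(h\|Y\|_\infty).
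\]
Consider the affine space
\[
  \mathcal H=\Big\{\sigma\in\R^X:\ \sum_v\sigma_v=2\pi\chi,\ \
  \cG\sigma^h\perp\mathcal Y\Big\}.
\]
For a small constant $\delta_0>0$, let $\mathcal S$ be its compact convex subset
on which $\|\sigma\|_h\le A$ and $\|\cG\sigma^h\|_\infty\le\delta_0$. For
$0\le\tau\le1$ define $\mathcal F_\tau:\mathcal S\to\mathcal H$ by
\[
  \mathcal F_\tau(\sigma)=(1-\tau)\sigma^*+\tau\cA(\sigma)+\Pi Y,
\]
where $Y\in\mathcal Y$ is the unique element for which the right-hand side lies in
$\mathcal H$.

Suppose that $\mathcal F_\tau(\sigma)=\sigma$, and let $p=\cG\sigma^h$. Since $p$
has mean zero, $\psi[\sigma]=p+O(\|p\|_\infty^2)$. By \eqref{eq:A},
\[
  p-2\tau\kappa\,\cG p-\tfrac12Y=O\big(\|p\|_\infty^2+\e+h\|Y\|_\infty\big).
\]
Both $p$ and $\cG p$ are orthogonal to $\mathcal Y$, so
$\|Y\|_\infty\le C(\|p\|_\infty^2+\e)$. On functions orthogonal to the constants
and to $\mathcal Y$, the eigenvalues of $I-2\tau\kappa\cG$ are at least $2/3$.
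Since $\cG$ maps $L^2$ to $C^0$, the inverse is bounded in the maximum norm too.
Thus $\|p\|_\infty\le C(\|p\|_\infty^2+\e)$. If $\delta_0$ is small, this implies
\begin{equation}\label{eq:apriori}
  \|p\|_\infty+\|Y\|_\infty\le C\e,\qquad\|\sigma\|_h\le A_0+C\e<A .
\end{equation}
So no $\mathcal F_\tau$ has a fixed point on the boundary of $\mathcal S$. The map
$\mathcal F_0$ is constant, with value in the interior of $\mathcal S$. By
homotopy invariance of the Brouwer degree, $\mathcal F_1$ has a fixed point
$\sigma$, and it satisfies \eqref{eq:apriori}.

Let $u=u[\sigma]+\frac12\log(k/\kappa)$ and $P'=P^\kappa(u)$, which is a rescaling
of $P^k(u[\sigma])$. By Proposition \ref{prop:main}, Lemma \ref{lem:k} and
\eqref{eq:apriori}, the estimates (i) and (ii) hold for $u$ and $P'$. The angle
defects of $P'$ are $b=\Pi Y$. For $\kappa=-1$ they vanish, and we are done.

It remains to show that $Y=0$ if $\kappa=1$. Write $Y(x)=a\cdot x$, so that
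$\|b\|_1\le C|a|\le C\e$. Fix a vertex $o$, and choose shortest paths in $P'$ from
$o$ to the other vertices that form a tree. Move them slightly apart, to obtain
disjoint arcs from a base point next to $o$ to all vertices. For each $v$,
consider the loop that follows the arc to $v$, circles $v$ and returns. Taken in
cyclic order, these loops have trivial product in $\pi_1(S^2\setminus X)$.

Develop $P'\setminus X$ into $S^2$, and let $\tilde v$ be the developed end of the
arc to $v$. The holonomy of the corresponding loop is the rotation about
$\tilde v$ by the angle $b_v$, with the same sense for all $v$. The product of
these rotations is the identity. Expanding it gives
\[
  \Big|\sum_vb_v\tilde v\Big|\le C\|b\|_1^2 .
\]
A shortest path through a vertex $w$ makes an angle of at least $\pi$ on both
sides, so its development bends there by at most $|b_w|$. Hence, by (ii),
\[
  \tilde v\cdot\tilde o=\cos d'(o,v)+O(\|b\|_1)=v\cdot o+O(\e).
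\]
It follows that
\[
  C|a|^2\ge\Big|\sum_vb_v\,\tilde v\cdot\tilde o\Big|
  =\Big|\int_{S^2}(a\cdot x)(o\cdot x)\,dA\Big|+O(\e|a|)
  =\frac{4\pi}3|a\cdot o|+O(\e|a|).
\]
If $a\ne0$, we choose $o$ within $Ch$ of $a/|a|$ and obtain $|a|\le C\e|a|$, which
is absurd. So $Y=0$, and $u$ is a uniformization factor.
\end{proof}

\section{Necessity of the separation condition}\label{sec:nec}

In the example below, a vertex receives curvature of order $h^2$ from large
triangles, although it is surrounded by other vertices at all scales between
$\rho$ and $h$. Removing this curvature changes $u$ by an amount of order $h^2$ at
each dyadic scale.

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Here $\bar u=0$. Use polar coordinates at a point $o\in S^2$. Let $J$ be the
largest integer with $2^{-J}h/100\ge\rho$. Under our assumptions, $J$ is
comparable to $\log(1/\rho)$, and $h^2J$ is comparable to $\e$.

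\emph{The triangulation.} For $0\le j\le J$, let the $j$-th \emph{ring} consist of
the six points with radius $2^{-j}h/10$ and angles $30^\circ j+60^\circ i$. The
rings lie on twelve rays. Add the $24$ points with radius $h/4$ and angles
$30^\circ i\pm5^\circ$, and join them to $o$ and to their two neighbours. This
gives $24$ triangles at $o$, twelve of which contain one of the rays. In each of
these twelve, join the ring points consecutively along the ray, starting from $o$,
and join each of them to the two outer corners. The other twelve triangles are
left as they are. Extend the result to a geodesic triangulation of $S^2$ of type
$(h,\rho)$.

Spherical angles are larger than the corresponding Euclidean ones. In each of the
twelve undivided triangles, the difference at $o$ is at least $ch^2$, by
Legendre's theorem. Thus
\begin{equation}\label{eq:K0}
  K(0)\ge0,\qquad K_o(0)\ge ch^2 .
\end{equation}

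\emph{The Delaunay triangles near $o$.} Let $u$ be the factor constructed in
Section \ref{sec:proof}, with $\sigma=K(u)$, and let $P_s$ be the path of Section
\ref{sec:presc} for this $\sigma$. Let $\mathcal D$ be the planar triangulation in
which each ring point is joined to its two neighbours in its own ring and to its
two nearest points in each adjacent ring, and $o$ is joined to the last ring. All
its angles are at least $36^\circ$. Opposite angles have sum at most $156^\circ$.

We claim that the triangles of $\mathcal D$ inside the fourth ring are strictly
Delaunay in every $P_s$. Along the path we have $\psi_s=O(\e)$. Apply Proposition
\ref{prop:main} to $\sigma_s$. It shows that, at each scale, a neighbourhood of a
bounded number of consecutive rings is $(1+C\e)$-bi-Lipschitz to a plane domain,
with the vertices at relative distance $O(\e)$ from their positions in
$\mathcal D$. Shortest paths between adjacent vertices are therefore close to the
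edges of $\mathcal D$, and they meet only at their ends. They bound discs without
cone points, which are Euclidean triangles with side lengths within a factor
$1+O(\e)$ of those in $\mathcal D$. These triangles satisfy the angle condition
strictly, and they cover the circumdiscs of the triangles inside the fourth ring.
This proves the claim. In particular, none of these triangles is ever flipped, and
their side lengths in $P(u)$ arise from those in $P$ by \eqref{eq:scale}.

\emph{The lower bound.} Let $D$ consist of $o$ and the rings with $j>j_0$, where
$j_0\ge4$ is a large constant. Apply \eqref{eq:scale} with the factor $\tau u$,
$0\le\tau\le1$, to the fixed triangles of $\mathcal D$. As $|u|\le C\e$, their
angles hardly change. Integrating in $\tau$ gives $K(u)-K(0)=\bar Lu$ on $D$,
where $\bar L$ is a graph Laplacian with weights between $c$ and $C$.

Let $G$ solve $\bar LG=\delta_o$ on $D$, with $G=0$ on ring $j_0$. Then
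$0\le G\le G_o$. Consecutive rings are joined by twelve edges, so the effective
resistance satisfies $G_o\ge c(J-j_0)$. Since $K(u)=\cA(\sigma)$ is comparable to
the area of the Voronoi cells, $\sum_{v\in D}|K_v(u)|\le C4^{-j_0}h^2$. Let $u'$
be the average of $u$ over ring $j_0$ with respect to harmonic measure from $o$.
By \eqref{eq:K0}, for large $j_0$,
\[
  u_o-u'=\sum_{v\in D}G_v\big(K_v(u)-K_v(0)\big)
  \le G_o\big(C4^{-j_0}h^2-ch^2\big)\le-c\,h^2J .
\]

Every other uniformization factor is $u+\log|D\mu|$, where $\mu$ is a M\"obius
transformation, evaluated at the uniformized vertices. These vertices are
$Ch$-dense in $S^2$. If the new factor is bounded by $1$, then $\mu$ therefore
lies in a fixed compact set, and $\log|D\mu|$ varies by at most $Ch$ over the
rings. So every uniformization factor has maximum norm at least
$\min(1,\,ch^2J-Ch)$. This is at least $c\,\e$ if $h\log(1/\rho)$ is large enough.
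\end{proof}

\end{document}
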